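\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,numbers,sort]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\upshape\bfseries Remark}

\title{Two Triples Are Enough: A Short Proof That EF1 and Pareto Optimality Are Incompatible for Submodular Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under additive valuations, indivisible goods can always be divided in a way that is both envy-free up to one good (EF1) and Pareto optimal (PO). Mackenzie and Suzuki~\cite{MS26} showed that this fails badly under submodular valuations: there is an instance with two agents and eight goods in which no EF1 allocation is $\alpha$-PO for any $\alpha>23/24$. Their proof tabulates the valuations, their marginals, and the EF1 status of every split of the goods.

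We give a short proof that needs no such enumeration. Each agent has a distinguished triple of goods, the two triples share one good, and a single formula defines both valuations. EF1 forces the agents to take four goods each. Any such division cuts one of the triples, and giving that triple to its agent, and the rest to the other, benefits both. The argument rests on six values of a quadratic polynomial, and it improves the constant slightly, to $22/23$.
\end{abstract}

\noindent\textbf{AI disclosure.} This paper was written by an AI system. The proofs rely on no computer calculation.

\section{Introduction}

A division of indivisible goods is usually judged on two counts. It should be fair, and the common test is envy-freeness up to one good (EF1): whatever envy an agent feels must disappear once a suitable good is taken out of the envied bundle. It should also be efficient, and the common test is Pareto optimality (PO). With monotone valuations, either test alone can always be passed \cite{LMMS04,Bud11}.

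Caragiannis et al.~\cite{CKM19} proved that both can be passed together when valuations are additive, and asked about submodular valuations. Mackenzie and Suzuki~\cite{MS26} and, independently, Chandramouleeswaran and Nimbhorkar~\cite{CN26} found counterexamples. The main theorem of \cite{MS26} (Theorem~1.1, stated in full as Theorem~3.1) goes beyond the failure of PO. In its instance, every EF1 allocation can be improved for \emph{both} agents by a factor of at least $24/23$.

\medskip

We give a simpler proof of that theorem, with a slightly better constant.

\begin{theorem}\label{thm:intro}
Two agents with monotone submodular valuations over eight goods may have no EF1 allocation that is $\alpha$-PO for any $\alpha>\frac{22}{23}$.
\end{theorem}

Since $\frac{22}{23}<\frac{23}{24}$, this contains the original statement. The original proof specifies two different valuations by tables of 24 entries each, checks submodularity on 76 marginals, tests 24 splits for EF1, and finds an improvement for each split that survives. Here the agents have the same valuation up to the names of the goods. Submodularity is read off from a formula, one comparison disposes of all unbalanced allocations, and one pigeonhole step disposes of all balanced ones.

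\medskip

\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:core} proves Theorem~\ref{thm:intro}, in the form of Theorem~\ref{thm:main}, and then applies the same argument to coverage valuations.

\medskip

\noindent\textbf{Related Work.}
Our construction is a reworking of that of \cite{MS26}. From it we take the partition of eight goods into types of sizes three and five, and the plan of forcing a balanced allocation and then beating it with an unbalanced one. The order of the four key values in \eqref{eq:ladder} below is also that of their second agent.

Teh~\cite{Teh26} made the valuations of \cite{MS26} strictly increasing by rescaling them and adding $|S|$, and verified the result with tables of the same kind. We borrow the term $|S|$. He also proved that, for two agents with strictly increasing valuations, a counterexample needs eight goods. Our two triples divide the goods into cells of sizes $1,2,2,3$. This is the extremal configuration in the cross-intersection lemma behind his lower bound \cite[Lemma~4.3]{Teh26}, and our pigeonhole step is a special case of that lemma. What we add is a closed-form submodular valuation that realizes this configuration symmetrically, and the short proof that results.

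Smaller examples are known for exact PO. There are six-good instances in \cite{CN26} and in \cite[Theorem~3.4]{MS26}, both with valuations that differ by a relabeling, and the former has a short proof using coverage functions. They cannot give Theorem~\ref{thm:intro}, because every two-agent instance of that size has an EF1 allocation that is weakly Pareto optimal (see the remark in Section~\ref{sec:core}). On the positive side, Barman and Suzuki~\cite{BS26} showed that EF1 is compatible with $\frac12$-PO for all subadditive valuations.

\section{Preliminaries}\label{sec:prelim}

Two agents share a finite set $M$ of goods. Throughout, $i$ and $j$ denote the two agents, in either order. Agent $i$ has a valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. An allocation $X=(X_1,X_2)$ is a partition of $M$ into two bundles.

\begin{definition}[EF1]
An allocation $X$ is EF1 if, for each agent $i$ with $X_j\neq\emptyset$, some $g\in X_j$ satisfies $v_i(X_i)\ge v_i(X_j\setminus\{g\})$.
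\end{definition}

\begin{definition}[Pareto notions]
An allocation $X$ is PO if no allocation raises one agent's value without lowering the other's. For $0<\alpha\le1$, it is $\alpha$-PO if no allocation $Y$ satisfies $\alpha\,v_i(Y_i)>v_i(X_i)$ for both agents. The case $\alpha=1$ is called weak Pareto optimality, and it is implied by PO.
\end{definition}

\paragraph{Valuation classes.}
The marginal of a good $g\notin S$ at the bundle $S$ is $v(S\cup\{g\})-v(S)$. A valuation is monotone if all marginals are nonnegative, and strictly increasing if all are positive. It is submodular if the marginal of each good is nonincreasing as $S$ grows. It is a coverage valuation if each good covers a subset of some finite universe and $v(S)$ counts the points covered by $S$. Coverage valuations are monotone and submodular.

\section{The Two-Triple Obstruction}\label{sec:core}

The valuations are designed so that an agent likes her own triple more than any four goods that include only part of it, but less than any four goods that avoid it. The second preference makes her reject the triple as unfair. The first makes the triple a Pareto improvement.

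\medskip

\noindent\textbf{Instance Description.} Let $M=\{g_1,\dots,g_8\}$, and associate with the agents the triples
\[
  T_1=\{g_1,g_2,g_3\},\qquad T_2=\{g_3,g_4,g_5\}.
\]
Put $f(x,y)=9x+7y-2xy$. Agent $i$ values a bundle $S$ at
\begin{equation}\label{eq:def}
  v_i(S)=|S|+\tfrac23\min\{27,\,f(x,y)\},
  \qquad\text{where } x=|S\cap T_i|,\quad y=\min\{4,\,|S\setminus T_i|\}.
\end{equation}
We say that $S$ \emph{cuts} $T_i$ if it contains exactly one or two goods of $T_i$. Since
\[
  f(1,3)=f(2,2)=24,\qquad f(3,0)=f(2,3)=27,\qquad f(0,4)=f(3,1)=28,
\]
and since $M\setminus T_j$ has $(x,y)=(2,3)$, we obtain
\begin{equation}\label{eq:ladder}
  v_i(S)=
  \begin{cases}
    20 & \text{if $|S|=4$ and $S$ cuts $T_i$,}\\
    21 & \text{if $S=T_i$,}\\
    22 & \text{if $|S|=4$ and $S$ does not cut $T_i$,}\\
    23 & \text{if $S=M\setminus T_j$.}
  \end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
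The valuations \eqref{eq:def} are strictly increasing and submodular. For every $\alpha\in(\frac{22}{23},1]$, no allocation is both EF1 and $\alpha$-PO. In particular, no EF1 allocation is PO, or even weakly Pareto optimal.
\end{theorem}

\begin{proof}
\textit{The valuations are submodular.}
Fix $i$ and regard $f(x,y)$ as a function $F(S)$ of the bundle. The $F$-marginal of a good in $T_i$ is $9-2y$. That of any other good is $7-2x$ while $y<4$, and $0$ afterwards. As $x\le3$ and $y\le4$, these marginals are nonnegative, and they are nonincreasing as $S$ grows. The same holds for $\min\{27,F\}$, whose marginal is the smaller of the $F$-marginal and $\max\{27-F(S),0\}$. The term $|S|$ adds $1$ to every marginal, so $v_i$ is strictly increasing and submodular.

\medskip

\noindent\textit{EF1 forces four goods each.}
Suppose that $|X_i|\le3$. Whichever good is deleted from $X_j$, what remains contains a set $R$ of four goods. By monotonicity, EF1 fails if $v_i(X_i)<v_i(R)$ for every such $R$. If $X_i=T_i$, then $R$ avoids $T_i$, and $v_i(X_i)=21<22=v_i(R)$. Otherwise $X_i$ has at most two goods of $T_i$, so it can be enlarged to a four-good bundle that cuts $T_i$. As $v_i$ is strictly increasing, $v_i(X_i)<20\le v_i(R)$.

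\medskip

\noindent\textit{Four goods each is inefficient.}
Suppose that $|X_1|=|X_2|=4$. If each triple lay within a single bundle, their common good would put both in the same bundle, which would then hold five goods. Hence some triple $T_i$ meets both bundles. So $X_i$ cuts $T_i$, and
\[
  v_i(X_i)=20,\qquad v_j(X_j)\le22.
\]
Giving $T_i$ to agent $i$ and $M\setminus T_i$ to agent $j$ yields the values $21$ and $23$. Both agents gain by a factor of at least $\min\{\frac{21}{20},\frac{23}{22}\}=\frac{23}{22}>\frac1\alpha$, so $X$ is not $\alpha$-PO.
\end{proof}

\begin{remark}[Eight goods are needed]
Teh~\cite[Theorem~4.4]{Teh26} proved that two agents with strictly increasing valuations over at most seven goods always have an allocation that is EF1 and PO. Given monotone valuations on at most seven goods, apply this to $v_i(S)+\varepsilon|S|$, where $\varepsilon>0$ is small enough to preserve every strict inequality between bundle values. Both a violation of EF1 and a strict improvement for both agents consist of such inequalities. The resulting allocation is therefore EF1 and weakly Pareto optimal for the original valuations. So the number of goods in Theorem~\ref{thm:main} cannot be reduced.
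\end{remark}

\subsection{An Obstruction for Coverage Valuations}

The two minima in \eqref{eq:def} serve only to obtain a good constant. If a weaker constant is acceptable, a plain polynomial suffices. That some weighted coverage example exists already follows from \cite{Teh26} together with the order-preserving coverage representation of Akrami et al.~\cite{AMM26}. The example below is explicit and small.

\begin{corollary}\label{cor:coverage}
With the same triples, let $u_i(S)=11x+9y-2xy$, where $x=|S\cap T_i|$ and $y=|S\setminus T_i|$. Then $u_1$ and $u_2$ are strictly increasing coverage valuations, and for every $\alpha\in(\frac{36}{37},1]$ no allocation is both EF1 and $\alpha$-PO.
\end{corollary}

\begin{proof}
Take two copies of a $3\times5$ grid. In each copy, let every good of $T_i$ cover its own row and every other good its own column. Add one private point for each good of $T_i$ and three for each other good. Then $S$ covers $2(5x+3y-xy)+x+3y=u_i(S)$ points, and the private points make $u_i$ strictly increasing.

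The four cases of \eqref{eq:ladder} now have the values $32$, $33$, $36$ and $37$. The last two steps in the proof of Theorem~\ref{thm:main} use only strict increase and the order of these four values. They therefore apply as before, with improvement factor $\min\{\frac{33}{32},\frac{37}{36}\}=\frac{37}{36}$.
\end{proof}

\end{document}
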